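\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Two random elements generate Thompson's group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recall that two random elements of a large finite simple group almost always generate it. We prove a theorem of this kind for an infinite finitely presented simple group. Let $V(n)$ be the set of elements of Thompson's group $V$ that can be defined using prefixes of length at most $n$. We show that two uniformly random elements of $V(n)$ generate $V$ with probability $1-2^{-n}+O(2^{-3n/2})$. We also obtain an exact quantitative form of the $\frac32$-generation of $V$: for every $f\in V$, the proportion of $g\in V(n)$ with $\la f,g\ra=V$ tends to the measure of the support of $f$. More generally, the common co-generators of finitely many non-trivial elements have a positive density, which we compute.
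\end{abstract}

\maketitle

\section{Introduction}

In 1969, Dixon \cite{Dixon} proved Netto's conjecture that two random permutations of $N$ points generate $A_N$ or $S_N$ with probability tending to $1$. Babai \cite{Babai} later showed that this probability is $1-1/N+O(1/N^2)$. Kantor and Lubotzky \cite{KL} and Liebeck and Shalev \cite{LS} extended Dixon's theorem to all finite simple groups. Probabilistic methods also led Guralnick and Kantor \cite{GK} to the theorem that every finite simple group $G$ is \emph{$\frac32$-generated}: each non-trivial $f\in G$ has a \emph{co-generator}, that is, an element $g$ with $\la f,g\ra=G$.

For Thompson's groups, the existence of co-generators is now well understood. The simple groups $V$ and $T$ are $\frac32$-generated, by theorems of Donoven and Harper \cite{DH} and of Bleak, Harper and Skipper \cite{BHS}. Golan Polak \cite{G32} showed that in $F$ the only obstruction comes from the abelianization, and she went on to determine which finite subsets of $F$ have a common co-generator \cite{Gspread}. Bleak, Donoven, Harper and Hyde \cite{BDHH} proved $\frac32$-generation for all finitely generated simple vigorous groups. In all these works the co-generator is carefully constructed. On the probabilistic side, Golan Polak \cite{GRG} proved that a random pair generates $F$ with positive probability in the models of Cleary, Elder, Rechnitzer and Taback \cite{CERT}.

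The subject of this paper is random generation of $V$. Recall that an element of $V$ is a homeomorphism of the Cantor set $\C=\{0,1\}^{\mathbb N}$ given by a finite table of prefix replacements. Let $V(n)$ be the finite set of elements which have a table whose words all have length at most $n$. Equivalently, both trees of the reduced tree-diagram have height at most $n$. The sets $V(n)$ are symmetric, exhaust $V$ and satisfy $V(m)V(n)\subseteq V(m+n)$, so they are the balls of a proper left-invariant metric. We prove that Dixon's theorem holds for these balls, with the same leading error term as for permutations of $2^n$ points.

\begin{theorem}\label{thm:dixon}
Let $f$ and $g$ be independent uniformly random elements of $V(n)$. Then $\la f,g\ra=V$ with probability
\[
1-2^{-n}+O(2^{-3n/2}).
\]
\end{theorem}

We know of no earlier analogue of Dixon's theorem for an infinite finitely presented simple group.

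One can also fix the first generator. For symmetric groups this was done by Babai and Hayes \cite{BH} (see also \cite{EG}): a given permutation and a random one generate $A_N$ or $S_N$ with probability tending to $1$ if and only if the given one has $o(N)$ fixed points. Say that $A\subseteq V$ has \emph{density} $d$ if $|A\cap V(n)|/|V(n)|\to d$. Let $\lambda$ be the uniform product measure on $\C$, and let $\supp(f)$ be the set of points moved by $f$.

\begin{theorem}\label{thm:one}
For every $f\in V$, the set of co-generators of $f$ has density $\lambda(\supp(f))$.
\end{theorem}

This is the first case of a formula for several elements.

\begin{theorem}\label{thm:many}
Let $f_1,\dots,f_k$ be non-trivial elements of $V$. The set of $g\in V$ such that $\la f_i,g\ra=V$ for all $i$ has density
\[
\prod_{\emptyset\ne I\subseteq\{1,\dots,k\}}\lambda\Big(\bigcup_{i\in I}\supp(f_i)\Big)^{(-1)^{|I|+1}} .
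\]
\end{theorem}

The product is always positive, so common co-generators always exist. In other words, $V$ has infinite spread. For comparison, it was shown only recently \cite{BDHH} that the two transpositions $(00\ 01)$ and $(10\ 11)$ have a common co-generator. By Theorem \ref{thm:many}, their common co-generators have density $\frac14$. We do not address uniform spread, where the co-generator must lie in a prescribed conjugacy class.

The way in which the size of an element is measured matters. If one counts leaves, as in \cite{CERT}, random trees are very unbalanced. Cleary and Fossas Tenas \cite{CF} showed that free subgroups of $V$ then have positive density. Their use of north-south dynamics can be pushed further, as follows.

\begin{proposition}\label{prop:free}
Let $f,g$ be chosen independently and uniformly among the elements of $V$ whose reduced tree-diagram has $K$ leaves in each tree. Then $\la f,g\ra$ is free of rank $2$ with probability tending to $1$ as $K\to\infty$.
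\end{proposition}

Put $N=2^n$. A random element of $V(n)$ resembles a random permutation of the $N$ words of length $n$, except at roughly $\sqrt N$ words, where it expands or contracts. These exceptions are what makes the generated group infinite, and they prevent us from quoting results on $S_N$. Instead we prove in Section \ref{sec:criterion} that a subgroup of $V$ which is transitive on triples of sufficiently small cones equals $V$. Section \ref{sec:random} describes the table of a random element. In Section \ref{sec:main} we verify the transitivity by a second moment argument. The classification of finite simple groups is not used.

\section{Preliminaries}

\subsection{$V$ as a group of homeomorphisms}

For a finite binary word $u$, the \emph{cone} $[u]$ is the set of points of $\C$ with prefix $u$. Two words are \emph{incomparable} if their cones are disjoint. A homeomorphism $g$ has the \emph{pair of branches} $u\to v$, or \emph{takes $u$ to $v$}, if $(u\omega)g=v\omega$ for all $\omega\in\C$. It then takes $uw$ to $vw$ for every word $w$. Maps act on the right.

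A \emph{code} is a finite set of words whose cones partition $\C$, that is, the set of branches of a finite binary tree. A \emph{table} is a triple $(P,Q,\pi)$, where $P,Q$ are codes and $\pi\colon P\to Q$ is a bijection. It represents the homeomorphism with pairs of branches $p\to p\pi$, $p\in P$. These homeomorphisms form Thompson's group $V$, which is simple and finitely presented \cite{CFP}. Every $V$-orbit in $\C$ is dense.

\subsection{Reduced tables}

The words $u0$ and $u1$ are \emph{siblings}. A \emph{reduction} of a table is a pair of words $(u,v)$ such that $u0,u1\in P$, $(u0)\pi=v0$ and $(u1)\pi=v1$. A table with no reductions is \emph{reduced}. Each element of $V$ has exactly one reduced table, and its other tables are obtained from that one by subdividing cones. Thus $V(n)$ is in bijection with the set of reduced tables whose words have length at most $n$.

\subsection{Powers and commutators}

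We use the standard description of the dynamics of an element of $V$, which comes from Brin's revealing pairs \cite{Brin} (see also \cite[Section 5]{HM}).

\begin{lemma}\label{lem:dynamics}
Every element of $V$ has a positive power $g$ for which there are a clopen set $D$ and finite sets $R,A\subseteq\C$ with the following properties. The element $g$ fixes $D$ pointwise. If $E$ is a closed set disjoint from $D\cup R$ and $U$ is a neighborhood of $A$, then $Eg^k\subseteq U$ for all large $k$.
\end{lemma}

The next observation is classical in the theory of permutation groups, and is checked by following each point.

\begin{remark}\label{rem:comm}
Let $W,E,E'\subseteq\C$ be disjoint sets, and let $k,k'\in V$ satisfy
\[
\supp(k)\subseteq W\cup E,\quad Wk\subseteq E,\quad \supp(k')\subseteq W\cup E',\quad Wk'\subseteq E'.
\]
Then $[k,k']=k^{-1}k'^{-1}kk'$ acts by $x\mapsto xk'\mapsto xk\mapsto x$ for every $x\in W$, and fixes all other points.
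\end{remark}

\section{Subgroups $H$ of $V$ that are transitive on triples of small cones}\label{sec:criterion}

Belk, Bleak, Quick and Skipper proved that a subgroup of $V$ which is $2$-fold transitive on all proper cones equals $V$ \cite[Theorem 8.4]{BBQS}. Random generators will only give us information about very small cones, so we need a criterion which assumes nothing about large ones.

\begin{theorem}\label{thm:criterion}
Let $H\le V$ and $m\ge3$. Assume that for any two triples $(u_1,u_2,u_3)$ and $(v_1,v_2,v_3)$, each consisting of pairwise incomparable words of length at least $m$, some element of $H$ takes $u_i$ to $v_i$ for $i=1,2,3$. Then $H=V$.
\end{theorem}

The following lemma passes from small cones to large sets. The idea of applying high powers of several elements in turn is taken from \cite{HM}.

\begin{lemma}\label{lem:compress}
Let $X\subseteq\C$ be a non-empty clopen set preserved by $G\le V$. Assume that for some $m$, any pair of incomparable words of length at least $m$ with cones in $X$ is taken to any other such pair by an element of $G$. Then for every closed set $E\subsetneq X$ and every non-empty open set $U\subseteq X$, there is $g\in G$ with $Eg\subseteq U$.
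\end{lemma}

\begin{proof}
Increasing $m$, write $X=[u_1]\sqcup\dots\sqcup[u_r]$ with $r\ge2$ and all $|u_i|=m$. Call a subset of $X$ \emph{compressible} if an element of $G$ maps it into some $[u_i]$. By hypothesis, a compressible set can be mapped into any non-empty open subset of $X$. Clearly, a compressible set has a compressible open neighborhood.

The union of a compressible set and a point of $X$ is compressible. Indeed, it can be mapped into $[u_i]\cup[u_j]$ for some $i\ne j$, and some element of $G$ has the pairs of branches $u_i\to u_i0$ and $u_j\to u_i1$. In particular, finite subsets of $X$ are compressible.

For each $i$ choose an element of $G$ taking $u_i$ to $u_i0$. Let $g_i$ be its power given by Lemma \ref{lem:dynamics}, with sets $D_i,R_i,A_i$. Since $g_i$ fixes only one point of $[u_i]$, the open set $D_i\cap[u_i]$ is empty. The finite set $X\cap\bigcup_iR_i$ can be mapped into $X\setminus E$. Hence, after replacing $E$ by a translate, we may assume that $E$ is disjoint from every $R_i$.

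Put $E_0=E$ and $E_i=E_{i-1}\cap D_i$. Then $E_r$ is empty, hence compressible. If $E_i$ is compressible, then $E_i\cup(A_i\cap X)$ has a compressible neighborhood. This neighborhood contains $E_{i-1}g_i^k$ for large $k$, so $E_{i-1}$ is compressible. Therefore $E$ is compressible, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $u_1,\dots,u_5$ be distinct words of length $m$. Choose $k\in H$ with the pairs of branches $u_1\to u_1$ and $u_2\to u_3$. The pointwise stabilizer of $W=[u_2]$ in $H$ satisfies the hypothesis of Lemma \ref{lem:compress} on $X=\C\setminus W$. So it contains an element $h$ mapping $E=X\setminus[u_1]$ into $E'=[u_1]$.

Remark \ref{rem:comm} applies to $k$ and $k'=h^{-1}kh$. It shows that $c=[k,k']^{-1}$ is supported in $[u_1]\cup[u_2]\cup[u_3]$ and takes $u_2$ to $u_3$. Conjugate $c$ by an element of $H$ taking $(u_1,u_2,u_3)$ to $(u_4,u_2,u_5)$. The result $c'$ is supported in $[u_2]\cup[u_4]\cup[u_5]$ and takes $u_2$ to $u_5$. By Remark \ref{rem:comm} again, $[c,c']$ is the \emph{$3$-cycle of cones} with pairs of branches $u_2\to u_5\to u_3\to u_2$, which is the identity elsewhere.

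By conjugation, $H$ contains all $3$-cycles of cones whose words have length at least $m$. Subdivision expresses any $3$-cycle of cones as a product of these. It also shows that any $V$-conjugate of a $3$-cycle of cones is a product of $3$-cycles of cones. So $H$ contains a non-trivial normal subgroup of $V$, and $H=V$.
\end{proof}

We will apply the criterion in the following form.

\begin{lemma}\label{lem:local}
Let $H\le V$, let $\G$ be a set of words of length $n$, and let $X=\bigcup_{a\in\G}[a]$. Then $H=V$ whenever the following three conditions are satisfied.
\begin{enumerate}
\item Any triple of distinct words of $\G$ is taken to any other such triple by an element of $H$.
\item There are distinct $a,b,b'\in\G$ and an element of $H$ which takes each of $a0,a1,b,b'$ to a word of $\G$.
\item There are a set $S\subseteq H$ and distinct $y,y'\in\G$ such that every element of $S$ maps $[y]\cup[y']$ into $X$, and every point of $\C$ is mapped into $X$ by some element of $S$.
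\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\G|\ge3$, Condition (1) also holds for pairs and for single words. Any three points of $\C$ can be mapped simultaneously into $X$, by treating them one at a time. Namely, use (1) to move the points already treated, of which there are at most two, into $[y]\cup[y']$. Then apply an element of $S$ which maps the current position of the next point into $X$.

So every point of $\C^3$ lies in a box $[p_1]\times[p_2]\times[p_3]$ such that a single element of $H$ takes each $p_i$ to a word with a prefix in $\G$. Finitely many such boxes cover $\C^3$. Hence there is $m\ge3$ such that every triple of pairwise incomparable words of length at least $m$ can be taken to a triple $(u_1,u_2,u_3)$ of words with prefixes in $\G$.

Suppose that some $u_i$ is longer than its prefix $c\in\G$. By incomparability, no $u_j$ equals $c$. Use (1) to take $c$ to $a$ and the remaining prefixes into $\{b,b'\}$, and apply the element from (2). The new words again have prefixes in $\G$, and their total length is smaller. Repeating this, we reach a triple of distinct words of $\G$. By (1), the hypothesis of Theorem \ref{thm:criterion} holds.
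\end{proof}

\section{The table of a random element of $V(n)$}\label{sec:random}

From now on $n$ is large, $N=2^n$ and $L=\lfloor N^{1/100}\rfloor$. Unless stated otherwise, all words in codes have length at most $n$. We write $(x)_k=x(x-1)\cdots(x-k+1)$.

\begin{definition}
A pair of codes $(P,Q)$ of the same size $K$ is \emph{typical} if $K\ge N-10\sqrt N$, all words of $P$ and $Q$ have length at least $n-2$, and at least $\sqrt N/20$ words $c\in Q$ of length $n-1$ satisfy $c0,c1\in P$.
\end{definition}

If a code $P$ has size $N-j$, then $j=\sum_{u\in P}(2^{n-|u|}-1)$. So $P$ has at most $j$ words of length less than $n$ and at least $N-2j$ words of length $n$. The latter come in pairs of siblings.

\begin{lemma}\label{lem:typical}
The codes of a uniformly random table are typical with probability $1-O(N^{-3/2})$.
\end{lemma}

\begin{proof}
Let $t_j$ be the number of codes of size $N-j$, so that there are $w_j=t_j^2(N-j)!$ tables of that size. Such a code is determined by the $j$ words of length less than $n$ which are not proper prefixes of its words. Hence $t_j\le N^j/j!$. Since $(N)_j\ge(N/e)^j$, we get
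\[
w_j/w_0\le (eN)^j/(j!)^2\le(e^3N/j^2)^j\le4^{-j}\qquad\text{for } j>10\sqrt N .
\]
Counting the ways of replacing two siblings of length $n$ by their parent gives
\begin{equation}\label{eq:ratio}
(N/2-j)\,t_j\le(j+1)\,t_{j+1}.
\end{equation}
Thus $w_{j+1}\ge2w_j$ for $j\le\sqrt N/5$. It follows that $\sqrt N/10\le j\le10\sqrt N$, except with probability exponentially small in $\sqrt N$.

Condition on such a value of $j$. Then $P$ and $Q$ are independent and uniform. By \eqref{eq:ratio}, $t_i/t_{i+1}\le30/\sqrt N$ for $i<j$. Let $u_1,\dots,u_r$ be pairwise incomparable words, and put $d=\sum_i(2^{n-|u_i|}-1)$. Replacing each $u_i$ by its extensions of length $n$ is an injective operation on the codes containing these words. So the probability that all of them belong to $P$ is zero if $d>j$, and otherwise is at most
\[
t_{j-d}/t_j\le(30/\sqrt N)^d .
\]
In particular, $P$ has a word of length at most $n-3$ with probability $O(N\cdot N^{-7/2})$, and three words of length $n-2$ with probability $O(N^3\cdot N^{-9/2})$. The same holds for $Q$. Let $Z$ be the number of words of length $n-1$ in $P\cap Q$. Conditioning on $Q$ gives $\E(Z)_4\le j^4(30/\sqrt N)^4=O(1)$, so $Z\ge\sqrt N/40$ with probability $O(N^{-2})$.

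Outside these events, $Q$ has at least $j-6$ words $c$ of length $n-1$. At most $Z+4$ of them have a prefix in $P$, and all the others satisfy $c0,c1\in P$. Hence $(P,Q)$ is typical.
\end{proof}

For the rest of this section, fix a typical pair $(P,Q)$ of size $K$, and let $\pi\colon P\to Q$ be a uniformly random bijection. All estimates are uniform in $(P,Q)$.

\begin{lemma}\label{lem:reduced}
Fix $r\ge0$, and condition on the values of $\pi$ at $r$ words of $P$, no two of which are siblings. Then the table is reduced with probability $e^{-1/4}+O(N^{-1/2})$.
\end{lemma}

\begin{proof}
One of the $r$ words takes part in a reduction with probability $O(1/N)$. Delete these words from $P$ and their images from $Q$, and let $\alpha$ and $\beta$ be the numbers of sibling pairs left in the two codes. Both are $N/2-O(\sqrt N)$ and at most $(K-r)/2$. The expected number of $k$-element sets of reductions among the remaining words is
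\[
\frac{(\alpha)_k(\beta)_k}{k!\,(K-r)_{2k}}\qquad (0\le k\le\min(\alpha,\beta)).
\]
This is always at most $2^{-k}/k!$, and it equals $4^{-k}(1+O(k/\sqrt N))/k!$ for $k\le N^{1/4}$. The result follows by inclusion-exclusion.
\end{proof}

\begin{remark}\label{rem:model}
A uniform element of $V(n)$ is given by a uniform table conditioned on being reduced. By Lemmas \ref{lem:typical} and \ref{lem:reduced}, its codes are typical with probability $1-O(N^{-3/2})$. Given typical codes, conditioning on being reduced multiplies the probability of any event by at most $2$. It multiplies the probability of $r$ prescribed values as in Lemma \ref{lem:reduced} by $1+O(N^{-1/2})$.
\end{remark}

Let $Y$ be the set of words of length $n$ in $P\cap Q$. Then $|Y|\ge N-40\sqrt N$ and $|P\setminus Y|=|Q\setminus Y|\le40\sqrt N$.

A \emph{cycle} of length $\ell$ is a set of $\ell$ words of $Y$ which $\pi$ permutes cyclically. A \emph{path} of length $\ell$ is a sequence $p_1,\dots,p_\ell$ in $P$ such that $p_1\notin Y$, $p_{i+1}=p_i\pi\in Y$ for $i<\ell$, and $p_\ell\pi\notin Y$. We call $p_\ell\pi$ its \emph{exit}. The cycles and paths, which we call \emph{components}, partition $P$. Each word of $P\setminus Y$ starts one path, and each word of $Q\setminus Y$ is the exit of one path.

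A component is \emph{short} if its length is at most $5L$, and \emph{long} otherwise. Let $B\subseteq\C$ be the union of the cones of the words on short components. We call $\pi$ \emph{regular} if there are at most $N^{1/10}$ such words.

To estimate probabilities of short components, note that $M=O(L)$ prescribed values of $\pi$ occur with probability at most
\begin{equation}\label{eq:prob}
1/(K)_M\le2N^{-M}.
\end{equation}

\begin{lemma}\label{lem:regular}
The bijection $\pi$ is regular with probability $1-O(N^{-2})$.
\end{lemma}

\begin{proof}
There are at most $N^\ell$ possible cycles of length $\ell$, counted with their cyclic orders. There are at most $(40\sqrt N)^2N^{\ell-1}$ possible paths of length $\ell$, counted with their exits. Each prescribes $\ell$ values of $\pi$, and distinct components are disjoint. By \eqref{eq:prob}, the number $Z$ of short components satisfies $\E(Z)_{100}=O(L^{100})=O(N)$. Hence $Z\ge N^{1/20}$ with probability $O(N^{-4})$. Finally, $5LN^{1/20}\le N^{1/10}$.
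\end{proof}

Call $y\in Y$ \emph{good} if $y,y\pi,\dots,y\pi^L$ are distinct words of $Y$. Call it \emph{central} if the words $y\pi^i$ with $|i|\le2L$ are distinct words of $Y$. The following facts are immediate from the decomposition into components.
\begin{enumerate}
\item[(G1)] If $y$ is central, then $y\pi^i$ is good for all $|i|\le L$.
\item[(G2)] If $p\in P$ lies on a long component, then $p\pi^i$ is a good word on that component for some $|i|\le L$.
\item[(G3)] If $\pi$ is regular, then all but $O(L\sqrt N)$ words of length $n$ are central.
\end{enumerate}

\section{Proof of the main theorems}\label{sec:main}

We treat a fixed and a random first generator together.

\begin{definition}
Let $\delta>0$ and $d\ge0$. An element $f\in V(n)$ is \emph{$(\delta,d)$-admissible} if it has the following two properties.
\begin{enumerate}
\item[(i)] In every pair of branches of $f$, the lengths of the two words differ by at most $d$.
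\item[(ii)] There are a word $z$ and at least $\delta N$ pairs $(a,a')$ of words of length $n$, with no word occurring twice, such that one of $f,f^{-1}$ has all the pairs of branches $a\to a'z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:admissible}
A fixed non-trivial $f\in V$ is admissible for all large $n$, with constants depending only on $f$. An element given by typical codes and a regular bijection is $(\frac16,2)$-admissible.
\end{lemma}

\begin{proof}
Property (i) is clear in both cases. In the first case, $f$ or $f^{-1}$ has a pair of branches $u\to v$ with $u,v$ incomparable and $|v|=|u|+k$ for some $k\ge0$. Take $z=0^k$ and the pairs $(upz,vp)$, where $p$ ranges over the words of length $n-|v|$.

In the second case, take $z$ empty. By (G3) there are at least $N/2$ pairs $(y,y\pi)$ with $y$ good. Each meets at most two others, so we can choose at least $N/6$ disjoint ones.
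\end{proof}

The next proposition is the main step. Its implied constants depend only on $\delta$.

\begin{proposition}\label{prop:ladder}
Let $f$ be $(\delta,d)$-admissible, let $(P,Q)$ be typical, and let $g$ be represented by $(P,Q,\pi)$ with $\pi$ uniformly random. With probability $1-O(N^{-2})$, any triple of distinct good words is taken to any other such triple by an element of $\la f,g\ra$.
\end{proposition}

\begin{proof}
We may assume that $\delta\le1/1000$ and that (ii) holds for $f$ itself. At least $\delta N/2$ of the pairs in (ii) lie in $Y$. Choose a list $\mu$ of $800M$ of these, where $M=\lfloor\delta N/1600\rfloor$, and divide it into $800$ \emph{batches} of $M$ pairs.

\smallskip
\emph{Step 1: ladders.} Put $r=400$. Let $x=(x_1,x_2,x_3)$ and $y=(y_1,y_2,y_3)$ be triples of distinct good words. A \emph{ladder} from $x$ to $y$ consists of integers $s_0,\dots,s_r\in[1,L]$ and $6r$ distinct words $a_{t,j},b_{t,j}\in Y$, for $1\le t\le r$ and $1\le j\le3$, such that $b_{t,j}$ is good for $t<r$ and
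\[
x_j\pi^{s_0}=a_{1,j},\qquad b_{t,j}\pi^{s_t}=a_{t+1,j}\ \ (1\le t<r),\qquad y_j\pi^{s_r}=b_{r,j}.
\]
Its \emph{rung} at $(t,j)$ is the ordered pair $(a_{t,j},b_{t,j})$ if $t$ is odd, and $(b_{t,j},a_{t,j})$ if $t$ is even.

Suppose that all rungs belong to $\mu$. For odd $t$, the element $fg^{s_t}f^{-1}$ acts by
\[
a_{t,j}\to b_{t,j}z\to a_{t+1,j}z\to b_{t+1,j}.
\]
Hence $g^{s_0}fg^{s_1}f^{-1}g^{s_2}\cdots fg^{s_{r-1}}f^{-1}g^{-s_r}$ takes $x$ to $y$. It therefore suffices to show that, with the stated probability, $\mu$ contains the rungs of a ladder for every $x$ and $y$.

\smallskip
\emph{Step 2: making $\mu$ random.} Let $\sigma$ be a uniform permutation of $Y$, independent of $\pi$ and extended by the identity to all other words. The event in question is unchanged if $(\pi,\mu)$ is replaced by $(\sigma^{-1}\pi\sigma,\mu\sigma)$. The two entries of the latter pair are independent. The first is a uniform bijection $P\to Q$, and the second is a uniform list of disjoint pairs in $Y$.

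By Lemma \ref{lem:regular}, we may thus fix a regular $\pi$ and let $\mu$ be uniformly random. There are at most $N^6$ choices of $(x,y)$. Fix one. We must show that $\mu$ contains no ladder from $x$ to $y$ with probability $O(N^{-8})$.

Let $E$ be the set of at most $6L$ words $x_j\pi^s,y_j\pi^s$ with $1\le s\le L$. The words in $\mu$ form a uniform subset of $Y$ of a given size, which is at most $|Y|/500$. So at least $L/10$ of them lie in $E$ with probability at most
\[
\binom{6L}{\lceil L/10\rceil}500^{-\lceil L/10\rceil}\le3^{-L/10}.
\]
Now reveal the batches one by one. We claim that if the earlier batches use fewer than $L/10$ words of $E$, then the next batch contains a ladder with conditional probability $1-O(1/L)$. Given the claim, the probability of failure is at most $3^{-L/10}+O(L^{-800})=O(N^{-8})$, as needed.

\smallskip
\emph{Step 3: the first moment.} Let $Y'\subseteq Y$ be the set of words not used by the earlier batches. Any $k\le6r$ given disjoint pairs in $Y'$ belong to the next batch with probability
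\begin{equation}\label{eq:rho}
(M)_k/(|Y'|)_{2k}=(1+O(1/N))\rho^k,\qquad \rho=M/|Y'|^2=\Theta(1/N).
\end{equation}
Let $Z$ be the number of ladders all of whose rungs lie in that batch.

We count ladders with words in $Y'$. Each used word of $E$ excludes at most three values of $s_0$ and three values of $s_r$. So there are at least $L/2$ choices for $s_0$, and then at least $L/2$ choices for $s_r$ which keep the six resulting words distinct. Choose $s_1,\dots,s_{r-1}$ arbitrarily. By (G3), each $b_{t,j}$ with $t<r$ can in turn be chosen in at least $N/2$ ways, and it determines $a_{t+1,j}$. By \eqref{eq:rho},
\begin{equation}\label{eq:first}
\E Z\ge c\,L^{r+1}N^{3(r-1)}N^{-3r}=c\,L^{r+1}N^{-3}
\end{equation}
for some constant $c>0$.

\smallskip
\emph{Step 4: the second moment.} If two ladders lie in the batch, any two of their rungs are equal or disjoint. By \eqref{eq:rho}, the pairs of ladders with no common rung contribute at most $(1+O(1/N))(\E Z)^2$ to $\E Z^2$.

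Fix a first ladder and a non-empty set $J\subseteq\{1,\dots,r\}\times\{1,2,3\}$. We count the second ladders for which $J$ is exactly the set of positions of rungs shared with the first. Call $(t,j)$ \emph{pinned} if it belongs to $J$ or if $t\in\{0,r+1\}$. For $0\le t\le r$, call the link from $(t,j)$ to $(t+1,j)$ \emph{tight} if both ends are pinned, and \emph{free} if neither is. Let $\tau$ be the number of indices $t$ with at least one tight link, and let $\varphi$ be the number of free links.

There are $O(1)$ choices for the shared rungs. A tight link then determines $s_t$, since the first $L$ iterates of a good word are distinct. Once all the $s_t$ are chosen, the words on a non-free link are determined, while each free link allows at most $N$ choices. So there are $O(L^{r+1-\tau}N^\varphi)$ second ladders. Given that the first ladder lies in the batch, each of them does so with probability $O(N^{-(3r-|J|)})$.

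For each $j$, let $\kappa_j$ be the number of maximal intervals of indices $t$ for which $(t,j)$ is not pinned, and put $\kappa=\kappa_1+\kappa_2+\kappa_3$. Then $\varphi=3r-|J|-\kappa$. By \eqref{eq:first}, the conditional expected number of second ladders of type $J$ is
\[
O(L^{r+1-\tau}N^{-\kappa})=O(L^{-\tau}N^{3-\kappa})\,\E Z .
\]
We check that $L^{-\tau}N^{3-\kappa}\le1/L$. If some $\kappa_j=0$, then $\tau=r+1$, and $L^r\ge N^3$. If $\kappa\ge4$, the inequality is clear. In the remaining case every $\kappa_j$ equals $1$. Since $J$ is non-empty, it then contains some $(1,j)$ or $(r,j)$, so $\tau\ge1$.

Summing over the boundedly many sets $J$ gives $\E Z^2\le(1+O(1/L))(\E Z)^2$. Chebyshev's inequality proves the claim.
\end{proof}

We can now show that generation is decided by the short components.

\begin{proposition}\label{prop:main}
In the setting of Proposition \ref{prop:ladder}, with $\delta$ and $d$ fixed, the following holds with probability $1-O(N^{-2})$. The bijection $\pi$ is regular, and if $\la f,g\ra\ne V$, then there is a point $x\in\C$ such that
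\begin{equation}\label{eq:trap}
xg^if^e\in B\qquad\text{for all } 0\le i\le5L \text{ and } e\in\{-1,0,1\}.
\end{equation}
\end{proposition}

\begin{proof}
Assume that $\pi$ is regular, that the conclusion of Proposition \ref{prop:ladder} holds, and that no point satisfies \eqref{eq:trap}. We apply Lemma \ref{lem:local} to $H=\la f,g\ra$ and the set $\G$ of good words. Condition (1) holds by assumption.

For Condition (2), consider the at least $\sqrt N/20$ words $c\in Q$ of length $n-1$ with $c0,c1\in P$. Each such $c$ is the exit of a path, and $c0,c1$ start paths, since they are not in $Q$. By regularity, we can choose $c$ so that all these paths are long. Then $a=c\pi^{-L-1}$ is good, and $g^{L+2}$ takes $a0$ and $a1$ to the good words $(c0)\pi$ and $(c1)\pi$. If $y$ is central, then $g^{L+2}$ takes the good word $y\pi^{-2}$ to the good word $y\pi^L$. This provides $b$ and $b'$.

For Condition (3), let
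\[
S=\{g^if^eg^j : 0\le i\le5L,\ |e|\le1,\ |j|\le L\}.
\]
Every point is mapped outside $B$ by some $g^if^e$, and then into the cone of a good word by some $g^j$, by (G2).

Let $E$ be the set of words $a$ of length $n$ such that one of $[a]$, $[a]f$, $[a]f^{-1}$ meets the cone of a non-central word of length $n$. By admissibility, $f^{\pm1}$ maps the cone of a word of length $n$ to a cone meeting at most $2^d$ such cones. Hence $|E|=O(L\sqrt N)$ by (G3). So for all but $O(L^2\sqrt N)$ words $y$ of length $n$, the words $y\pi^i$ with $0\le i\le5L$ are defined and lie outside $E$. Any such $y$ is good, and by (G1) every element of $S$ maps $[y]$ into the union of the cones of good words. Thus Condition (3) holds, and $H=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dixon}]
Let $(P,Q,\pi)$ and $(P',Q',\pi')$ be the reduced tables of $g$ and $f$. By Remark \ref{rem:model}, we may fix both pairs of codes and assume that they are typical. Let $Y_0$ be the set of words of length $n$ lying in all four codes, so that $|Y_0|=N-O(\sqrt N)$.

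Let $\mathcal F$ be the event that $a\pi=a\pi'=a$ for some $a\in Y_0$. On $\mathcal F$, the group $\la f,g\ra$ has a fixed point and is therefore proper. By Remark \ref{rem:model}, a given word has this property with probability $N^{-2}(1+O(N^{-1/2}))$, and two given words have it with probability $O(N^{-4})$. Hence $\mathcal F$ has probability $N^{-1}+O(N^{-3/2})$.

It remains to show that the event that $\mathcal F$ fails and $\la f,g\ra\ne V$ has probability $O(N^{-3/2})$. For this we may take $\pi$ and $\pi'$ to be independent uniform bijections. By Lemmas \ref{lem:regular} and \ref{lem:admissible}, the conclusion of Proposition \ref{prop:main} holds with probability $1-O(N^{-2})$.

Given a regular $\pi$, the set $B$ meets at most $4N^{1/10}$ cones from each of $P'$ and $Q'$. Call a pair $p\to q$ in the table of $f$ \emph{internal} if both $[p]$ and $[q]$ meet $B$. The probability that there are two internal pairs is $O(N^{4/10-2})=O(N^{-3/2})$. So assume that there is at most one, and that a point $x$ satisfies \eqref{eq:trap}.

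Since $xf^{-1},x,xf\in B$, there is an internal pair $p\to q$, and $x\in[p]\cap[q]$. For the same reason, $xg\in[p]\cap[q]$. Let $p_1\to q_1$ be the pair in the table of $g$ with $x\in[p_1]$, and let $u$ be the prefix of $x$ of length $n-2$. All of $p,q,p_1,q_1$ have prefix $u$.

If the four extensions of $u$ of length $n$ lie in $Y_0$, then $p,q,p_1,q_1$ have length $n$. They therefore coincide, and $\mathcal F$ holds. Otherwise $u$ is one of $O(\sqrt N)$ words determined by the codes. For each of these, the probability that both tables contain a pair whose two words have prefix $u$ is $O(N^{-2})$. This case thus has probability $O(N^{-3/2})$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
By Remark \ref{rem:model}, we may fix typical codes $(P,Q)$ for $g$. Let $F_i$ be the set of words of length $n$ whose cones are fixed pointwise by $f_i$. For large $n$, the element $f_i$ fixes only boundedly many points outside these cones. Hence for every non-empty set $I$ of indices,
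\[
\frac1N\Big|\bigcap_{i\in I}F_i\Big|=\phi_I,\qquad\text{where }\ \phi_I=1-\lambda\Big(\bigcup_{i\in I}\supp(f_i)\Big)<1 .
\]
Call a cycle of $\pi$ \emph{obstructing} if it is contained in some $F_i$. The cones of such a cycle form a proper non-empty clopen set invariant under $g$ and $f_i$, so $\la f_i,g\ra\ne V$.

We first show that, with probability $1-o(1)$, there is no other obstruction. Here we may take $\pi$ uniform. Fix $i$, and consider the following statements.
\begin{enumerate}
\item[(a)] If $q$ is the exit of a short path, then $[q]\cap B=\emptyset$.
\item[(b)] If $a\notin F_i$ lies on a short cycle, then $[a]f_i\cap B=\emptyset$.
\end{enumerate}
Suppose that both hold and that no cycle is obstructing. A point in the cone of a word on a short path leaves $B$ within $5L$ applications of $g$. A point in the cone of a word on a short cycle leaves $B$ under $g^jf_i$ for some $0\le j<5L$. So no point satisfies \eqref{eq:trap} for $f=f_i$. By Lemma \ref{lem:admissible} and Proposition \ref{prop:main}, it therefore suffices to show that (a) and (b) hold with probability $1-o(1)$. We use \eqref{eq:prob} throughout.

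For (a), there are $O(\sqrt N)$ pairs $(q,p)$ with $q\in Q\setminus Y$, $p\in P$ and $[q]\cap[p]\ne\emptyset$. In each of them $p\notin Y$, because $Y\subseteq Q$. The probability that a short path starts at $p$ and exits at $q$ is $O(L/N)$. There are $O(N^{\ell-1/2})$ possible paths of length $\ell$ with a given start, and likewise with a given exit. So the probability that one short path exits at $q$ and another starts at $p$ is $O(L^2/N)$. Hence (a) fails with probability $O(L^2/\sqrt N)$.

For (b), consider the pairs $(a,p)$ with $a\in Y\setminus F_i$, $p\in P$ and $[a]f_i\cap[p]\ne\emptyset$. Each word occurs in $O(1)$ of them. If $p=a$, then $[a]$ contains one of the finitely many isolated fixed points of $f_i$. So only $O(\sqrt N)$ pairs have $p=a$ or $p\notin Y$. For each of these, $a$ lies on a short cycle with probability $O(L/N)$.

For each of the other $O(N)$ pairs, $a$ and $p$ lie on the same short cycle with probability $O(L^2/N^2)$. There are $O(\ell N^{\ell-1})$ possible components of length $\ell$ through $p$. So $a$ lies on a short cycle and $p$ on a different short component with probability $O(L^3/N^2)$. Hence (b) fails with probability $O(L/\sqrt N+L^3/N)=o(1)$.

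It remains to find the limiting probability that there is no obstructing cycle, with $\pi$ now conditioned on the table being reduced. Let $\phi=\max_i\phi_{\{i\}}$. By Remark \ref{rem:model}, the expected number of obstructing cycles of length $\ell\le K$ is at most
\[
2k\,\frac{(\phi N)_\ell}{(K)_\ell}\le2k\Big(\frac{1+\phi}2\Big)^\ell .
\]
So the probability of an obstructing cycle longer than $\ell_0$ tends to $0$ as $\ell_0\to\infty$, uniformly for large $n$.

Fix $\ell_0$, and let $Z$ count the obstructing cycles of length at most $\ell_0$. By inclusion-exclusion, the number of possible obstructing cycles of a fixed length $\ell$, with their cyclic orders, is $(\theta_\ell+o(1))N^\ell/\ell$, where
\[
\theta_\ell=\sum_{I\ne\emptyset}(-1)^{|I|+1}\phi_I^\ell .
\]
Fix $r$, and consider the $r$-tuples of such cycles with given lengths adding up to $M$. Only $O(N^{M-1})$ of them contain a repeated word or two siblings. Since distinct cycles of $\pi$ are disjoint, these tuples contribute $O(1/N)$ to $\E(Z)_r$. Each other tuple occurs with probability $(1+o(1))N^{-M}$, by Remark \ref{rem:model}. Hence $\E(Z)_r\to(\sum_{\ell\le\ell_0}\theta_\ell/\ell)^r$ for every $r$, and $Z$ converges to a Poisson distribution.

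Letting $\ell_0\to\infty$, we find that the required density exists and equals
\[
\exp\Big(-\sum_{\ell\ge1}\frac{\theta_\ell}\ell\Big)=\prod_{I\ne\emptyset}(1-\phi_I)^{(-1)^{|I|+1}}. \qedhere
\]
\end{proof}

For non-trivial $f$, Theorem \ref{thm:one} is the case $k=1$ of Theorem \ref{thm:many}. For $f=1$ it holds because $V$ is not cyclic. We finish with the model that counts leaves.

\begin{proof}[Proof of Proposition \ref{prop:free}]
Here there is no bound on the lengths of words. A uniform table of size $K\ge2$ has on average at most $(K/2)^2/(K(K-1))\le\frac12$ reductions, so it is reduced with probability at least $\frac12$. Hence it suffices to consider uniform tables.

In a uniform binary tree with $K$ leaves, the left subtree has $i$ leaves with probability $C_{i-1}C_{K-i-1}/C_{K-1}$, where the $C_j$ are the Catalan numbers. This tends to $C_{i-1}4^{-i}$, and these limits add up to $\frac12$. So the size of the smaller subtree is bounded in probability. Given their sizes, the two subtrees are uniform.

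Fix $m\ge3$. Passing $m$ times to the larger subtree, we obtain with probability $1-o(1)$ a word $u(P)$ of length $m$ such that the number of words of $P$ without prefix $u(P)$ is bounded in probability. By symmetry, $u(P)$ is uniformly distributed. With probability $1-o(1)$, the bijection $\pi$ sends all these exceptional words to words with prefix $u(Q)$. The element then maps $\C\setminus[u(P)]$ into $[u(Q)]$.

The four words obtained in this way from $f$ and $g$ are distinct with probability at least $1-6\cdot2^{-m}-o(1)$. In that case $f$ and $g$ freely generate a free group, by the ping-pong lemma. Since $m$ is arbitrary, the result follows.
\end{proof}

\end{document}
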